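\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[in]{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bo}{\mathbf{o}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{propos}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

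\title{Flexible star-shaped polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Convex polyhedra are rigid by Cauchy's theorem, while Connelly showed that embedded polyhedra can be flexible. We prove that flexibility already occurs among star-shaped polyhedra. Our example in Euclidean $3$-space has $22$ vertices, and its flexion is given by explicit formulae. Its moving part is the graph of a piecewise linear function over a square, with the boundary held fixed. It follows that every star-shaped polyhedron in Euclidean space, Lobachevsky space, or a hemisphere can be approximated by flexible star-shaped ones. The construction, which uses two intersecting lines in Euclidean space, resembles that of Gaifullin's exotic spherical octahedra.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Flexibility and convexity}

We write $\X^3$ for the Euclidean space~$\E^3$, the Lobachevsky space~$\Lambda^3$, or the sphere~$\bS^3$. A \textit{polyhedron} is a continuous map to~$\X^3$ of a closed connected triangulated surface that takes each triangle homeomorphically onto a non-degenerate geodesic triangle, vertices to vertices. A \textit{flex} is a continuous family of polyhedra of one combinatorial type whose edge lengths are constant, while the distance between some two vertices varies. A polyhedron that belongs to no flex is \textit{rigid}.

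Cauchy~\cite{Cau13} proved that convex polyhedra are rigid, and Connelly~\cite{Con80} showed that this remains true however their faces are triangulated. On the other side, Bricard~\cite{Bri97} found self-intersecting flexible octahedra, and Connelly~\cite{Con77} constructed an embedded flexible sphere. Further embedded examples are due to Steffen and Shtogrin (see the survey~\cite{Gai16}) and to Gallet, Grasegger, Legersk\'y, and Schicho~\cite{GGLS24}. The most familiar condition between convexity and embeddedness is the following one.

\begin{defin}
A polyhedron is \textit{star-shaped} with respect to a point~$\bz$ if it avoids~$\bz$ and its radial projection to the sphere of directions at~$\bz$ is a homeomorphism. In~$\bS^3$ we also require the polyhedron to lie in the open hemisphere centered at~$\bz$.
\end{defin}

So a star-shaped polyhedron is an embedded sphere, and each of its faces is seen from~$\bz$ entirely and not edge-on.

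\begin{question}\label{q_main}
Is every star-shaped polyhedron in\/~$\E^3$ rigid?
\end{question}

We do not know who first asked this question, and we have found no answer to it in the literature. The closest results known to us are as follows.
\begin{itemize}
\item Almost all polyhedral spheres are rigid (Gluck~\cite{Glu75}), and all embedded suspensions are rigid (Connelly~\cite{Con78}).
\item A polyhedron whose vertices are in strictly convex position, and which is star-shaped as seen from one of its vertices, is infinitesimally rigid (Schlenker~\cite{Sch09}).
\item Sch\"onhardt's twisted octahedron is star-shaped and infinitesimally flexible. It gives rise to arbitrarily close pairs of non-congruent star-shaped polyhedra with equal edge lengths, see~\cite{Izm11}. However, being an embedded suspension, it has no flex.
\item In~$\bS^3$, Gaifullin~\cite{Gai15} constructed embedded flexible octahedra that tile a great sphere at one moment of the flexion. Near that moment they project homeomorphically from its pole. They are close to a great sphere, and so do not give Euclidean examples by rescaling.
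\end{itemize}

\subsection{Main results}

The answer to Question~\ref{q_main} is negative.

\begin{theorem}\label{thm_main}
There is a real analytic flex~$P_t$, $|t|<\varepsilon$, of a polyhedron in\/~$\E^3$ with $22$~vertices and $40$~faces such that the following holds for every~$t$.
\begin{enumerate}
\item The polyhedron~$P_t$ is star-shaped with respect to every point of a ball that does not depend on~$t$.
\item Four faces of~$P_t$ are the lateral faces of a fixed square pyramid. The other $36$~faces form the graph of a piecewise linear function on the base of this pyramid that vanishes on the boundary of the base.
\item The solid bounded by~$P_t$ can be triangulated without new vertices by $36$~tetrahedra that share the apex of the pyramid.
\end{enumerate}
\end{theorem}

Assertion~(2) says that a polyhedral terrain can flex while its boundary is nailed to a horizontal plane. Assertion~(3) shows that, without convex position of the vertices, Schlenker's theorem fails even for continuous flexes. Since the flexion leaves everything outside a disc fixed, it can be transplanted to other polyhedra.

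\begin{theorem}\label{thm_dense}
Let $P$ be a polyhedron in\/~$\X^3$ that is star-shaped with respect to a point\/~$\bz$, let $d$ be a positive integer, and let $\eta>0$. Then there is a continuous family of polyhedra~$P'_{\mathbf{t}}$, $\mathbf{t}\in(-\varepsilon,\varepsilon)^d$, with constant edge lengths, such that each~$P'_{\mathbf{t}}$ is star-shaped with respect to\/~$\bz$ and lies within Hausdorff distance~$\eta$ of~$P$. The parameter\/~$\mathbf{t}$ is determined by the distances between the vertices of~$P'_{\mathbf{t}}$.
\end{theorem}

In particular, the boundary of every convex body in~$\E^3$ or~$\Lambda^3$ is a limit of flexible star-shaped polyhedra, and such polyhedra exist in every ball in~$\bS^3$.

The construction has some resemblance to Gaifullin's description~\cite[Sect.~2]{Gai25} of exotic flexible octahedra in~$\bS^3$. There, four vertices move by rotations about two polar great circles, and the other two are exchanged by the half-turn about one of these circles. The rotations preserve some of the edges automatically. The half-turn makes the remaining equations coincide in pairs, and one parameter is left free.

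In Euclidean space we take two perpendicular lines through a point, hinge a rotating flap on each of the four rays, and again impose a half-turn symmetry. Rotations about our lines do not commute, so neighbouring flaps are tied by an equation. The half-turn reduces these four equations to two. We choose the flaps so that the two lines play symmetric roles, and then the two equations coincide.

The gaps between the flaps are closed by a reflection, which is Bricard's construction of plane-symmetric octahedra. Replacing a hinge by a Bricard octahedron with two faces removed is Connelly's idea~\cite{Con77}, and such a piece is known as a \textit{crinkle}. Cycles of coupled spherical quadrilaterals, of which our four flaps are an instance, are familiar from Kokotsakis polyhedra, see~\cite{Izm17}. The new point is that four crinkles can be nested in a cycle, each of them replacing a hinge of the preceding one, so that no overhanging face remains. The proofs do not rely on any of the results cited above.

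\subsection{Structure of the paper}
Section~\ref{s_constr} describes a flexible disc with fixed boundary. In Section~\ref{s_vis} we show that this disc is a graph and prove Theorem~\ref{thm_main}. Section~\ref{s_curved} treats non-Euclidean spaces and contains the proof of Theorem~\ref{thm_dense}. Section~\ref{s_concl} explains why line-symmetric octahedra would not do, and lists some questions.

\section{Geometric construction of a flexible disc}\label{s_constr}

Throughout the paper the index~$i$ runs over~$\Z/4\Z$. Let $\Delta$ be the simplicial complex with the $21$~vertices $\bo$, $\ba_i$, $\bc_i$, $\bu_i$, $\bv_i$, $\bw_i$ and the $36$~oriented triangles
\begin{equation}\label{eq_faces}
\begin{array}{lll}
\bo\,\bw_i\bv_i,\quad& \bo\,\bv_i\bw_{i+1},\quad& \bw_i\bu_i\bv_i,\\
\bw_i\ba_i\bu_i,\quad& \bu_i\ba_i\bc_{i+1},\quad& \bv_i\bu_i\bc_{i+1},\\
\bv_i\bc_{i+1}\bw_{i+1},\quad& \bw_i\bc_i\ba_i,\quad& \ba_i\bc_i\bc_{i+1}.
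\end{array}
\end{equation}
It is a coherently oriented disc with boundary $\bc_0\bc_1\bc_2\bc_3$, see Fig.~\ref{fig_disc}. For each~$i$ it has $14$~edges, which we divide into four groups:
\begin{itemize}
\item[(A)] $\ba_i\bc_i$, \ $\ba_i\bc_{i+1}$, \ $\bc_i\bc_{i+1}$;
\item[(B)] $\bo\bw_i$, \ $\ba_i\bw_i$, \ $\bc_i\bw_i$, \ $\bo\bv_{i-1}$, \ $\bc_i\bv_{i-1}$, \ $\bv_{i-1}\bw_i$;
\item[(C)] $\bv_i\bw_i$;
\item[(D)] $\bu_i\bw_i$, \ $\bu_i\bc_{i+1}$, \ $\bu_i\ba_i$, \ $\bu_i\bv_i$.
\end{itemize}

\begin{figure}[ht]
\begin{tikzpicture}[scale=1.15]
\foreach \r in {0,90,180,270}{
 \begin{scope}[rotate=\r]
  \fill[black!15] (0,0)--(1.4,0.1)--(0,5)--(0,3.4)--(0.7,0.45)--cycle;
 \end{scope}}
\foreach \r in {0,90,180,270}{
 \begin{scope}[rotate=\r]
  \draw[line width=1pt] (5,0)--(0,5);
  \draw (5,0)--(3.4,0)--(0,5);
  \draw (0,0)--(0.45,-0.7)--(3.4,0);
  \draw (0.45,-0.7)--(5,0);
  \draw (0,0)--(1.4,0.1)--(0,5);
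  \draw (0.45,-0.7)--(1.4,0.1)--(0.7,0.45);
  \draw (0.45,-0.7)--(2.2,0.2)--(0,5);
  \draw (1.4,0.1)--(2.2,0.2)--(3.4,0);
  \foreach \p in {(5,0),(3.4,0),(2.2,0.2),(1.4,0.1),(0.45,-0.7)}
    \fill \p circle (1.4pt);
 \end{scope}}
\fill (0,0) circle (1.4pt);
\small
\node at (0.33,-0.17) {$\bo$};
\node at (3.65,0.2) {$\ba_0$};
\node at (5.3,0) {$\bc_0$};
\node at (0,5.25) {$\bc_1$};
\node at (2.42,0.42) {$\bu_0$};
\node at (1.62,0.38) {$\bv_0$};
\node at (0.65,-0.9) {$\bw_0$};
\node at (0.95,0.65) {$\bw_1$};
\node at (-0.25,3.65) {$\ba_1$};
\end{tikzpicture}
\caption{The disc~$\Delta$, not to scale. The four flaps are shaded.}\label{fig_disc}
\end{figure}

Let $x_1,x_2,x_3$ be Cartesian coordinates in~$\E^3$, with the $x_3$-axis vertical, and let $L_1$ and~$L_2$ be the $x_1$-axis and the $x_2$-axis. The rotary reflection
$$
T(x_1,x_2,x_3)=(-x_2,\,x_1,\,-x_3)
$$
has order~$4$ and exchanges~$L_1$ with~$L_2$. Its square is the half-turn about the vertical axis. Put $\rho=\sqrt{80}$ and $\gamma=\sqrt{71}$. Given four angles $\theta_0,\dots,\theta_3$, we place the vertices as follows:
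\begin{equation}\label{eq_vertices}
\begin{gathered}
\bo=(0,0,0),\qquad \ba_i=T^i(15,0,0),\qquad \bc_i=T^i(72,0,0),\\
\bw_i=\tfrac{9}{10}\,T^i\bigl(1,\,-\rho\cos\theta_i,\,-\rho\sin\theta_i\bigr),\qquad
\bv_i=T^i\bigl(\rho\cos\theta_{i+1},\,-1,\,\rho\sin\theta_{i+1}\bigr).
\end{gathered}
\end{equation}
Since $|\ba_i|=15$ and $|\bv_i|=9$, the points~$\ba_i$ and~$\bv_i$ are distinct. Let $\Pi_i$ be the plane of points equidistant from them; its equation is $\langle\bx,\ba_i-\bv_i\rangle=72$. We define~$\bu_i$ to be the mirror image of~$\bo$ in~$\Pi_i$, that is,
\begin{equation}\label{eq_u}
\bu_i=\frac{144}{|\ba_i-\bv_i|^2}\,(\ba_i-\bv_i).
\end{equation}

In the \textit{initial position} all four angles are equal to the angle $\theta_*\in(0,\pi/2)$ with $\rho\cos\theta_*=3$ and $\rho\sin\theta_*=\gamma$. This position is invariant under~$T$, which increases all indices by~$1$. In it we have
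\begin{equation}\label{eq_initial}
\begin{aligned}
\ba_0&=(15,\,0,\,0),&\bc_0&=(72,\,0,\,0),&\bc_1&=(0,\,72,\,0),\\
\bv_0&=(3,\,-1,\,\gamma),&\bu_0&=\left(8,\,\tfrac23,\,-\tfrac23\gamma\right),\\
\bw_0&=\tfrac9{10}(1,\,-3,\,-\gamma),&\bw_1&=\tfrac9{10}(3,\,1,\,\gamma).
\end{aligned}
\end{equation}
Here $\ba_0-\bv_0=(12,1,-\gamma)$. Therefore
$$
\langle\bw_0,\ba_0-\bv_0\rangle=\tfrac9{10}(12-3+71)=72,\qquad
\langle\bc_1,\ba_0-\bv_0\rangle=72,
$$
and so in the initial position
\begin{equation}\label{eq_in_plane}
\bw_i\in\Pi_i,\qquad \bc_{i+1}\in\Pi_i\qquad\text{for all }i.
\end{equation}

\begin{propos}\label{p_lengths}
Suppose that
\begin{equation}\label{eq_system}
80\sin\theta_i\sin\theta_{i+1}-\rho\,(\cos\theta_i+\cos\theta_{i+1})=65\qquad\text{for all }i.
\end{equation}
Then every edge of~$\Delta$ has the same length as in the initial position.
\end{propos}

\begin{proof}
The edges of group~(A) do not move.

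Since $T^{-1}(x_1,x_2,x_3)=(x_2,-x_1,-x_3)$, we can write
$$
\bv_{i-1}=T^i\bigl(-1,\,-\rho\cos\theta_i,\,-\rho\sin\theta_i\bigr).
$$
Compare this with the formula for~$\bw_i$. As $\theta_i$ varies, the points $\bv_{i-1}$ and~$\bw_i$ undergo one and the same rotation about the line~$T^iL_1$, and this line contains $\bo$, $\ba_i$, and~$\bc_i$. Hence these five points move as a rigid body, which we call the $i$th \textit{flap}. So the edges of group~(B) keep their lengths.

The norms of~$\bv_i$ and~$\bw_i$ are constant, and
$$
\langle\bv_i,\bw_i\rangle=\tfrac9{10}\bigl(\rho\cos\theta_{i+1}+\rho\cos\theta_i-80\sin\theta_i\sin\theta_{i+1}\bigr).
$$
By~\eqref{eq_system} this equals $-\frac9{10}\cdot 65$, which is also its initial value $\frac9{10}(3+3-71)$. So the edge of group~(C) keeps its length.

We now know that the four edges $\bw_i\ba_i$, $\bw_i\bv_i$, $\bc_{i+1}\ba_i$, and~$\bc_{i+1}\bv_i$ have their initial lengths. Hence~\eqref{eq_in_plane} still holds. The reflection in~$\Pi_i$ therefore fixes $\bw_i$ and~$\bc_{i+1}$, exchanges $\ba_i$ with~$\bv_i$, and exchanges $\bo$ with~$\bu_i$. It takes the edges of group~(D) to the segments $\bo\bw_i$, $\bo\bc_{i+1}$, $\bo\bv_i$, and~$\bo\ba_i$, respectively. All of these have constant lengths.
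\end{proof}

The system~\eqref{eq_system} has four equations and four unknowns. Let us impose invariance under the half-turn~$T^2$, that is, $\theta_2=\theta_0$ and $\theta_3=\theta_1$. The left-hand side of~\eqref{eq_system} is symmetric in its two arguments, so only one equation in two unknowns is left. It can be solved explicitly.

\begin{propos}\label{p_flex}
For $t$ near~$0$, define $\sigma(t)\in(0,\pi)$ by
$$
\rho\cos\sigma(t)=\sqrt{81\cos^2t-65}-\cos t,
$$
and put
\begin{equation}\label{eq_angles}
\theta_0=\theta_2=\sigma(t)+t,\qquad \theta_1=\theta_3=\sigma(t)-t.
\end{equation}
Then formulae~\eqref{eq_vertices} and~\eqref{eq_u} give a real analytic family of discs~$D_t$ with constant edge lengths, and $D_0$ is the initial position. The distance between~$\bw_0$ and\/~$\bc_1$ is a strictly monotonic function of~$t$ near~$0$.
\end{propos}

\begin{proof}
We have
$$
\sin(\sigma+t)\sin(\sigma-t)=\cos^2t-\cos^2\sigma,\qquad
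\cos(\sigma+t)+\cos(\sigma-t)=2\cos\sigma\cos t.
$$
So, with $y=\rho\cos\sigma$, each of the equations~\eqref{eq_system} becomes $80\cos^2t-y^2-2y\cos t=65$. This is the same as $(y+\cos t)^2=81\cos^2t-65$, which holds by the definition of~$\sigma$. Proposition~\ref{p_lengths} now shows that the edge lengths are constant. At $t=0$ we get $y=3$, so $\sigma(0)=\theta_*$.

The function~$\sigma$ is even, and hence $d\theta_0/dt=1$ at $t=0$. Since $\sin\theta_*\ne0$, the scalar product
$$
\langle\bw_0,\bc_1\rangle=-\tfrac9{10}\cdot72\,\rho\cos\theta_0
$$
has nonzero derivative at $t=0$. The norms of~$\bw_0$ and~$\bc_1$ are constant, and the last assertion follows.
\end{proof}

\begin{remark}\label{r_bricard}
Let $O_i$ be the octahedron with the diagonals $\bo\bu_i$, $\ba_i\bv_i$, and~$\bw_i\bc_{i+1}$. It is a Bricard octahedron symmetric in~$\Pi_i$, and its edges $\bo\ba_i$ and~$\bu_i\bv_i$ cross each other. Removing the two faces at~$\bo\ba_i$ leaves a crinkle. One removed face, $\bo\ba_i\bc_{i+1}$, is fixed and horizontal. The other one, $\bo\ba_i\bw_i$, is contained in the face $\bo\bv_{i-1}\bc_i$ of~$O_{i-1}$, because
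$$
\bw_i=\tfrac9{10}\bv_{i-1}+\tfrac1{40}\bc_i,\qquad \ba_i=\tfrac5{24}\bc_i.
$$
The disc~$D_t$ is obtained by cutting this triangle out of the face of~$O_{i-1}$ for each~$i$, gluing the four crinkles in a cycle, and adding four horizontal triangles. The offending segments~$\bo\ba_i$ are not edges of~$\Delta$.
\end{remark}

\section{Calculation of visibility}\label{s_vis}

Let $Q$ be the square $\bc_0\bc_1\bc_2\bc_3$ in the plane $x_3=0$. We use the following standard fact.

\begin{lemma}\label{l_degree}
Let $f\colon\Delta\to\R^2$ be a continuous map that takes each triangle~\eqref{eq_faces} homeomorphically onto a positively oriented rectilinear triangle, vertices to vertices. Suppose that $f$ takes $\partial\Delta$ homeomorphically onto~$\partial Q$, traversed counterclockwise. Then $f$ is a homeomorphism of~$\Delta$ onto~$Q$.
\end{lemma}

\begin{proof}
Consider a point that is not on the image of any edge. All triangles are positively oriented, so the number of its preimages equals the winding number of~$\partial Q$ around it. This number is~$1$ inside~$Q$ and $0$ outside. Hence $f(\Delta)=Q$.

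At an interior point of~$\Delta$ other than a vertex, $f$ is a local homeomorphism. The star of an interior vertex is wound a positive number of times around the image of that vertex. So $f$ is an open map on the interior of~$\Delta$, and it takes interior points to interior points of~$Q$. If two of them had the same image, then all points of some open set would have at least two preimages, which is impossible. Thus $f$ is a continuous bijection of compact spaces.
\end{proof}

For points $\bp,\bq,\br\in\R^3$, let $\delta(\bp,\bq,\br)$ be twice the signed area of the vertical projection of the triangle~$\bp\bq\br$ to the plane $x_3=0$. Put $\bz_M=(0,0,-M)$. By multilinearity,
\begin{equation}\label{eq_det}
\det(\bp-\bz_M,\bq-\bz_M,\br-\bz_M)=\det(\bp,\bq,\br)+M\delta(\bp,\bq,\br).
\end{equation}

\begin{propos}\label{p_positive}
For every oriented triangle $\bp\bq\br$ of~$D_0$, we have $\delta(\bp,\bq,\br)>0$, and the determinant~\eqref{eq_det} is positive for all $M\ge61$.
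\end{propos}

\begin{proof}
For the nine triangles~\eqref{eq_faces} with $i=0$, the coordinates~\eqref{eq_initial} give the following exact values.
$$
\renewcommand{\arraystretch}{1.15}
\begin{array}{l|r|r}
\bp\bq\br&\ \delta(\bp,\bq,\br)&\ \det(\bp,\bq,\br)\\ \hline
\bo\,\bw_0\bv_0&7.2&0\\
\bo\,\bv_0\bw_1&5.4&0\\
\bw_0\bu_0\bv_0&5&36\gamma\\
\bw_0\ba_0\bu_0&28.3&-36\gamma\\
\bu_0\ba_0\bc_1&494&-720\gamma\\
\bv_0\bu_0\bc_1&370&720\gamma\\
\bv_0\bc_1\bw_1&16.2&0\\
\bw_0\bc_0\ba_0&153.9&0\\
\ba_0\bc_0\bc_1&4104&0
\end{array}
$$
(As a check, the values of~$\delta$ add up to $5184=72^2$, which is twice the area of a quarter of~$Q$.) The other triangles are the images of these under powers of~$T$. The map~$T$ preserves~$\delta$ and changes the sign of the determinant. The largest value of $|\det|/\delta$ in the table is $7.2\gamma$, and
$$
(7.2\gamma)^2=3680.64<3721=61^2.\qedhere
$$
\end{proof}

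\begin{proof}[Proof of Theorem~\ref{thm_main}]
Put $\bs=\bz_{72}$. Let $P_t$ be the union of~$D_t$ and the four triangles $\bs\,\bc_{i+1}\bc_i$, which are the lateral faces of the pyramid with base~$Q$ and apex~$\bs$. This is a triangulated sphere with $22$~vertices and $40$~faces. Its faces are non-degenerate for small~$|t|$ by Proposition~\ref{p_positive}. By Proposition~\ref{p_flex}, $P_t$ is a real analytic flex.

The inequalities of Proposition~\ref{p_positive} are strict and finite in number. Hence we can choose $\varepsilon>0$ and a ball~$B$ centered at~$\bz_{66}$, lying in the interior of the pyramid, with the following property. For $|t|<\varepsilon$, for every $\bz\in B\cup\{\bs\}$, and for every oriented triangle~$\bp\bq\br$ of~$D_t$, we have
\begin{equation}\label{eq_ineq}
\delta(\bp,\bq,\br)>0,\qquad \det(\bp-\bz,\bq-\bz,\br-\bz)>0.
\end{equation}
All vertices of~$D_0$ satisfy $|x_3|\le\gamma<9$, so we may also assume that $D_t$ lies strictly higher than all these points~$\bz$.

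By the first inequality~\eqref{eq_ineq} and Lemma~\ref{l_degree}, the vertical projection takes~$D_t$ homeomorphically onto~$Q$. This proves assertion~(2).

Let $\bz\in B\cup\{\bs\}$. The central projection from~$\bz$ to the plane $x_3=0$ is defined on all of~$D_t$, and it multiplies each vector $\bp-\bz$ by a positive number. By the second inequality~\eqref{eq_ineq}, it takes every triangle of~$D_t$ to a positively oriented triangle. It also fixes~$\partial Q$. By Lemma~\ref{l_degree}, it takes~$D_t$ homeomorphically onto~$Q$. In other words, a ray from~$\bz$ meets~$D_t$ exactly once if it meets~$Q$, and misses~$D_t$ otherwise.

If $\bz\in B$, then every ray from~$\bz$ meets the boundary of the convex pyramid exactly once. Hence it meets~$P_t$ exactly once, which proves assertion~(1).

Finally, take $\bz=\bs$. We see that the $36$~tetrahedra with apex~$\bs$ over the triangles of~$D_t$ form a triangulation of a ball with boundary~$P_t$. This proves assertion~(3).
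\end{proof}

\section{Non-Euclidean spaces and approximation}\label{s_curved}

For $\kappa\in\R$, let $\X_\kappa$ be the domain $1+\kappa|\bx|^2>0$ in~$\R^3$ with the Beltrami metric
$$
ds^2=\frac{(1+\kappa|\bx|^2)\,|d\bx|^2-\kappa\langle\bx,d\bx\rangle^2}{(1+\kappa|\bx|^2)^2}
$$
of constant curvature~$\kappa$. Thus $\X_0=\E^3$, $\X_{-1}=\Lambda^3$, and $\X_1$ is an open hemisphere of~$\bS^3$. Norms and scalar products below are always the Euclidean ones. We need three standard properties of this model.
\begin{itemize}
\item Geodesics are straight lines.
\item Linear orthogonal maps are isometries. In particular, the distance between two points depends only on their norms and their scalar product. If the norms are fixed and nonzero, it is a strictly decreasing function of the scalar product.
\item For $\lambda>0$, the map $\bx\mapsto\lambda\bx$ takes $\X_{\kappa\lambda^2}$ onto~$\X_\kappa$ and multiplies all distances by~$\lambda$.
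\end{itemize}

\begin{propos}\label{p_curved}
For $(\kappa,t)$ near~$(0,0)$, there are discs $D_t^\kappa$ of combinatorial type~$\Delta$ in~$\X_\kappa$, depending continuously on~$(\kappa,t)$, with $D^0_t=D_t$ and with the following properties. For fixed~$\kappa$, the edge lengths of~$D^\kappa_t$ do not depend on~$t$, its boundary is the boundary of a fixed square in the plane $x_3=0$, and the distance between $\bw_0$ and\/~$\bc_1$ is strictly monotonic in~$t$.
\end{propos}

\begin{proof}
Let $\ba_0$ and~$\bv_0$ be as in~\eqref{eq_initial}. Put $A=\sqrt{1+225\kappa}$ and $V=\sqrt{1+81\kappa}$. The points of~$\X_\kappa$ equidistant from~$\ba_0$ and~$\bv_0$ form the plane
$$
\langle\bx,\,V\ba_0-A\bv_0\rangle=\frac{144}{A+V}\,.
$$
For $\kappa=0$ this plane meets the rays spanned by $(1,-3,-\gamma)$ and~$(0,1,0)$ transversally, at the points $\bw_0$ and~$\bc_1$. Hence for small~$|\kappa|$ it meets them at points $\mu\,(1,-3,-\gamma)$ and $(0,h,0)$ of~$\X_\kappa$. Here $\mu$ and~$h$ depend continuously on~$\kappa$ and equal $9/10$ and~$72$ at $\kappa=0$.

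Replace $9/10$ by~$\mu$ and $72$ by~$h$ in~\eqref{eq_vertices}, and keep the angles~\eqref{eq_angles}. Let $\Pi_i$ be the plane of points equidistant from~$\ba_i$ and~$\bv_i$ in~$\X_\kappa$. Let $\bu_i$ be the image of~$\bo$ under the reflection in~$\Pi_i$ in the geometry of curvature~$\kappa$. All vertices depend continuously on~$(\kappa,t)$. Condition~\eqref{eq_in_plane} holds at $t=0$, by the choice of~$\mu$ and~$h$ and by $T$-invariance.

Now we repeat the proof of Proposition~\ref{p_lengths}. The edges of group~(A) are fixed. The flaps move by rotations about~$L_1$ and~$L_2$, which are isometries of~$\X_\kappa$; this covers group~(B). The norms and the scalar product of~$\bv_i$ and~$\bw_i$ are constant by~\eqref{eq_system}; this covers group~(C). Hence~\eqref{eq_in_plane} holds for all~$t$, and the reflection in~$\Pi_i$ covers group~(D). Finally, the scalar product $\langle\bw_0,\bc_1\rangle=-\mu h\rho\cos\theta_0$ is strictly monotonic in~$t$.
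\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm_dense}]
After subdividing~$P$, we may assume that it has at least $d$~faces. It is enough to replace a single face~$F$ by a flexible disc that has the same fixed boundary and the same radial projection from~$\bz$, and is as close to~$F$ as we wish. Doing this for $d$ different faces gives $d$~independent parameters.

Let $\kappa_0\in\{0,1,-1\}$ be the curvature of~$\X^3$. Choose the model~$\X_{\kappa_0}$ so that its origin is an interior point of~$F$ and $\bz=\bz_M$ for some $M>0$. In the spherical case this is possible because $F$ lies at distance less than~$\pi/2$ from~$\bz$. For a small $\lambda>0$, put
$$
E_t=\lambda\cdot D_t^{\kappa_0\lambda^2}\subset\X_{\kappa_0}.
$$
By Proposition~\ref{p_curved}, the edge lengths of~$E_t$ are constant. Its boundary is the boundary of a fixed square~$Q'$ in the plane $x_3=0$, and $t$ is determined by the distance between two of its vertices.

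If $\bp\bq\br$ is an oriented triangle of~$D_t^{\kappa_0\lambda^2}$, then by~\eqref{eq_det}
$$
\det(\lambda\bp-\bz,\lambda\bq-\bz,\lambda\br-\bz)=\lambda^2\bigl(M\delta(\bp,\bq,\br)+\lambda\det(\bp,\bq,\br)\bigr).
$$
By Proposition~\ref{p_positive} and continuity, this is positive when $\lambda$ and~$|t|$ are small. Moreover, $E_t$ then lies higher than~$\bz$. By Lemma~\ref{l_degree}, the central projection from~$\bz$ takes~$E_t$ homeomorphically onto~$Q'$.

On the sphere of directions at~$\bz$, the face~$F$ is seen as a convex triangle. For small~$\lambda$, the square~$Q'$ is seen as a convex quadrilateral in the interior of that triangle. Divide the annulus between them into geodesic triangles, using only their seven vertices. Lift each of these triangles to the geodesic triangle in~$\X^3$ spanned by the corresponding vertices of~$F$ and~$Q'$.

The lifted triangles do not depend on~$t$. Together with~$E_t$ they form a disc with boundary~$\partial F$, which projects homeomorphically onto the radial image of~$F$. Every vertex of this disc is either a vertex of~$F$ or at distance~$O(\lambda)$ from the origin. So the disc converges to~$F$ as $\lambda\to0$, uniformly in~$t$.
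\end{proof}

\section{Conclusion}\label{s_concl}

\subsection{On the choice of the octahedra}
The nesting described in Remark~\ref{r_bricard} cannot produce a graph if the octahedra are line-symmetric. Indeed, for any six points, expanding by multilinearity gives
$$
\delta(\bo,\ba,\bw)+\delta(\bo,\bv,\bc)+\delta(\bu,\ba,\bc)+\delta(\bu,\bv,\bw)=\delta(\bo+\bu,\ \ba+\bv,\ \bw+\bc).
$$
In a line-symmetric octahedron the midpoints of the three diagonals are collinear, so the right-hand side is zero. If the crinkle is a graph, then the last three terms on the left have the same sign. Hence the removed face~$\bo\ba\bw$ has a larger projected area than the face~$\bo\bv\bc$. But the latter face has to contain the removed face of the next octahedron. The projected areas of the removed faces would therefore decrease strictly all the way round the cycle, which is absurd.

Plane symmetry imposes no such relation. In our example the face~$\bo\bv_0\bc_1$ has projected area~$108$, whereas the removed face~$\bo\ba_0\bw_0$ has projected area~$20.25$.

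\subsection{Small slopes}
The graph~$D_0$ is steep, and compressing it vertically destroys the equalities of edge lengths that we have used. A horizontal triangulated square with fixed boundary has no flex, see~\cite{Con80}.

\begin{question}
Is there a constant $c>0$ such that no graph of a $c$-Lipschitz piecewise linear function on a square, vanishing on the boundary, can flex with its boundary fixed? The constant must not depend on the triangulation.
\end{question}

\subsection{Fewer vertices and higher dimensions}
We have not tried to minimize the number of vertices. Embedded flexible polyhedra exist with $8$~vertices~\cite{GGLS24}. Our construction is also confined to dimension~$3$.

\begin{question}
What is the least number of vertices of a flexible star-shaped polyhedron in\/~$\E^3$? Do flexible star-shaped polyhedra exist in\/~$\E^n$ for $n\ge4$?
\end{question}

\end{document}
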